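\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{aut}

\begin{document}
\title{Optimal normal approximation and critical fluctuations\\ for sparse exponential random graphs}
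\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study exponential random graph models (ERGMs) with bounded mean degree and arbitrary local statistics. The coefficients may have any sign and size, subject to a stability condition that is automatic under a degree bound. Vertex covariates and non-vanishing clustering are allowed. Whatever the other parameters are, we prove that the number of edges satisfies a Berry--Esseen bound of the optimal order $n^{-1/2}$ for all but a discrete set of values of the edge parameter. The same holds for every nondegenerate statistic and its own parameter. We also obtain a limit theorem at \emph{every} stable parameter, including critical points and phase coexistence, together with the asymptotic form of the normalizing constant and the existence of the local weak limit. The proof reduces the model to a finite-dimensional analytic problem whose maximizers may be arbitrarily degenerate. We apply Stein's method to this problem through an integration by parts formula obtained from resolution of singularities.

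\section{Introduction}

An exponential random graph model (ERGM) weights a graph by the exponential of a linear combination of graph statistics. These models go back to \citet{HL} and \citet{FS}. In many observed networks the number $E(G)$ of edges is comparable to the number $n$ of vertices. The corresponding ERGM (cf.\ \citet{KHM}) is
\begin{equation}\label{eq:intro}
\P(G)\propto \exp\Big\{-E(G)\log n+\sum_{i=1}^k\beta_iT_i(G)\Big\},
\end{equation}
often restricted to graphs of bounded maximum degree. The usual statistics are \emph{local}, meaning that they are sums over vertices of a function of a neighborhood of fixed radius. Examples are counts of connected subgraphs, homophily terms, and the geometrically weighted degree and shared partner statistics of \citet{SPRH}.

Most of the fluctuation theory concerns dense models. Building on \citet{BBS} and \citet{CD}, \citet{FLSZ} proved a central limit theorem (CLT) with an error bound for dense subcritical ERGMs with positive interactions. Supercritical parameters were treated by \citet{Win} and \citet{MW}, and critical ones by \citet{LSSX} and \citet{MZ}. In all of these cases the model is close to an Erd\H os--R\'enyi graph, or to a mixture of such graphs.

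This is no longer so for \eqref{eq:intro}. Adjacent edges interact with strength of order one, and even the degree distribution need not be Poisson. At the exponential scale, \citet{BC} proved a large deviation principle for the neighborhood distribution of sparse random graphs. Free energies were found by \citet{Muk} for functions of the degrees, and by \citet{CHH} for models that reward vertices in triangles. The closest result on fluctuations is due to \citet{LLL}. They obtained an $O(n^{-1/2})$ normal approximation for the number of edges in the edge--two-star--triangle model with a two-star penalty. That model has a single phase, described by one scalar equation, and a tight number of triangles.

In this paper we treat general local statistics, with no weak dependence, monotonicity or uniqueness assumption. There are two main results.
\begin{itemize}
\item On any line $\beta+\R u$ of parameters, a nondegenerate statistic $u\cdot T$ satisfies a Berry--Esseen bound of order $n^{-1/2}$ at all stable parameters outside a discrete set (Theorem~\ref{thm:BE}). An exceptional set is needed, because these models have phase transitions.
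\item At every stable parameter, $u\cdot T$ is approximated in Kolmogorov distance by a sum of three terms (Theorem~\ref{thm:all}). A term of order $n$ records the phase. A power of a Gamma variable, on a scale $n^\Gamma$ with $1/2\le\Gamma<1$, records the fluctuation of the order parameter. The last term is Gaussian noise of order $\sqrt n$.
\end{itemize}

The proof starts from the idea of \citet{BC} that edges with isomorphic neighborhoods can be cut and rematched without changing local statistics. We cut only where the neighborhood is a tree of bounded size. This leaves finitely many kinds of half-edges even when degrees are unbounded, and it reduces the model to an analytic function of finitely many variables. We have no control over the maximizers of this function, so we prove a normal approximation theorem that requires none.

Section~\ref{sec:general} states this general theorem, and Section~\ref{sec:ergm} states the results for ERGMs. The proofs are in Sections~\ref{sec:pf1}--\ref{sec:pfex}.

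\section{CLT for analytic mixtures of normal distributions}\label{sec:general}

Write $\dK(X,Y)=\sup_x|\P(X\le x)-\P(Y\le x)|$. Throughout, $Z\sim N(0,1)$ is independent of everything else.

Let $Q\subset\R^d$ be a finite union of closed cubes, let $U\subset\R^l$ be open, and let $F(\xi,\beta)$ be real analytic near $Q\times U$. Put $\psi(\beta)=\max_QF(\cdot,\beta)$. Our only assumption on the maximizers is that
\begin{equation}\label{eq:interior}
\text{for each $\beta\in U$, all maximizers of $F(\cdot,\beta)$ on $Q$ lie in the interior of $Q$.}
\end{equation}
Let $\partial_u$ denote the derivative in $\beta$ in the direction $u$, and consider directions with $\partial_u^2F>0$ on $Q\times U$. For a smooth positive function $a$ near $Q$, set
\[
L(a)=\max_Q|\nabla\log a|+\max_Q\log a-\min_Q\log a.
\]
Let $\xi_n$ take values in $Q\cap n^{-1}\Z^d$ with probabilities proportional to $a(\xi)e^{nF(\xi,\beta)}$, and let
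\[
Y_n=n\,\partial_uF(\xi_n,\beta)+\sqrt{n\,\partial_u^2F(\xi_n,\beta)}\;Z .
\]
The possible limits are described by variables of the form
\begin{equation}\label{eq:form}
Y_n^*=nA_0+n^{\Gamma}E_\lambda^{1-\Gamma}A_1+\sqrt n\,A_2Z .
\end{equation}
Here $(A_0,A_1,A_2,\Gamma)$ is a random vector not depending on $n$, with $A_2>0$ and $1/2\le\Gamma<1$. The variable $E_\lambda$ is independent of it and has density proportional to $x^{\lambda-1}e^{-x}$ on $(0,\infty)$.

\begin{theorem}\label{thm:general}
{\rm (i)} For every $\beta\in U$ there are a rational $\lambda>0$ and an integer $j\ge0$, not depending on $a$, such that
\begin{equation}\label{eq:laplace}
n^{-d}\sum_{\xi\in Q\cap n^{-1}\Z^d}a(\xi)e^{nF(\xi,\beta)}\sim c(a)\,n^{-\lambda}(\log n)^je^{n\psi(\beta)},\qquad c(a)>0 .
\end{equation}
Moreover, $\xi_n$ converges in law, and $\dK(Y_n,Y_n^*)\to0$ for some $Y_n^*$ as in \eqref{eq:form}. The atoms of the law of $\Gamma$ lie in a finite set of rationals that does not depend on $a$.

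{\rm (ii)} There is a relatively closed null set $\cC\subset U$, discrete if $l=1$, outside which $\psi$ is analytic, $\partial_u^2\psi>0$, and
\[
\dK\Big(\frac{Y_n-n\partial_u\psi(\beta)}{\sqrt{n\partial_u^2\psi(\beta)}},Z\Big)\le\frac{C(1+L(a))}{\sqrt n}.
\]
The set $\cC$ does not depend on $u$ or $a$, and $C$ does not depend on $n$ or $a$.
\end{theorem}

By a discrete set we always mean one with no accumulation point in the parameter domain.

\begin{remark}
Asymptotics of the form \eqref{eq:laplace} are classical; see \citet{AGV} and \citet{Wat}. Suppose that $d=1$, that $F$ has a unique maximum, of quartic type, and that $\partial_uF$ has nonzero slope there. Then $\lambda=1/4$ and $\Gamma=3/4$, and the limit is the law of \citet{EN} with density proportional to $e^{-cx^4}$. In part (ii) the maximizers may be non-unique, non-isolated or degenerate for \emph{all} $\beta$, and the rate is still $n^{-1/2}$.
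\end{remark}

\section{Normal approximation for sparse ERGM}\label{sec:ergm}

To allow of order $n$ triangles, we build the graph from small subgraphs, as in \citet{BJR}. The model \eqref{eq:intro} is the case where the only building block is an edge.

The vertices $1,\dots,n$ carry fixed colors (covariates) from $\{1,\dots,q\}$. We assume that the vector $\mathbf n$ of color counts satisfies $\mathbf n=n\alpha+O(1)$, where all $\alpha_c>0$. Fix finitely many graphs, called \emph{shapes}, each with at least two vertices and with its vertices ordered. A \emph{block} $e$ is a shape together with an ordered tuple of $h_e$ distinct vertices, where $h_e$ is the size of the shape. A \emph{configuration} $\omega$ is a set of blocks on a colored vertex set. Its graph $G(\omega)$ is the union of the blocks, and its rank is $\rk\omega=\sum_{e\in\omega}(h_e-1)$.

Distances, cycles and components of $\omega$ refer to its bipartite incidence graph, whose \emph{nodes} are the vertices and the blocks. A \emph{tree} is a connected acyclic configuration, and $B_j(\omega,x)$ is the rooted ball of radius $j$ about a node $x$. We write $\omega_S$ for the set of blocks meeting a vertex set $S$, and we call $|\omega_v|$ the degree of $v$.

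Fix a finite, possibly empty, list of forbidden connected configurations, each with at least two blocks. A configuration is \emph{admissible} if it contains no copy of any of them. Let
\[
T(\omega)=\sum_v\phi\big(B_{2r}(\omega,v)\big)\in\R^k ,
\]
where $r\ge1$ and $\phi$ is any isomorphism invariant function bounded by a polynomial in the size of the ball. The model is
\begin{equation}\label{eq:model}
\P(\omega)=\frac1{Z_n(\beta)}\,n^{-\rk\omega}\,e^{\beta\cdot T(\omega)},\qquad\omega\text{ admissible}.
\end{equation}
The \emph{stable region} $\cB$ is the interior of the set of $\beta$ for which there is $C<\infty$ with
\begin{equation}\label{eq:stable}
\beta\cdot\big(T(\omega)-T(\omega\setminus\omega_v)\big)\le C|\omega_v|\quad\text{for all admissible $\omega$ and all $v$.}
\end{equation}
The constant need not be small. The best constant is convex in $\beta$, so it is locally bounded on $\cB$.

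For an admissible tree $\tau$, let $\Delta(\tau)$ be $T(\tau)$ minus the value of $T$ on the same vertices without blocks. We call $u\in\R^k$ \emph{nondegenerate} if $u\cdot\Delta(\tau)\ne0$ for some $\tau$.

\begin{example}\label{ex:edge}
Take one shape, the edge, and forbid two blocks on the same pair. Then $G(\omega)$ follows \eqref{eq:intro}, with the edge parameter shifted by $\log2$. If we also forbid degrees above a fixed bound, then $\cB=\R^k$ for all local statistics. Without a degree bound, $\cB=\R^k$ whenever adding an edge changes $T$ by a bounded amount. For edges, two-stars and triangles, $\cB$ contains $\{\beta_2<0,\ \beta_3<3|\beta_2|\}$, since isolating a vertex destroys at least three two-stars per triangle.
\end{example}

\begin{theorem}\label{thm:BE}
The limit $\psi(\beta)=\lim n^{-1}\log Z_n(\beta)$ exists on $\cB$. For every affine subspace $\mathsf A\subset\R^k$ of positive dimension there is a relatively closed null subset $\cC$ of $\mathsf A\cap\cB$, discrete if $\mathsf A$ is a line, with the following property. The restriction of $\psi$ to $(\mathsf A\cap\cB)\setminus\cC$ is analytic. For $\beta$ in this set and every nondegenerate $u$ parallel to $\mathsf A$, we have $\partial_u^2\psi(\beta)>0$ and
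\begin{equation}\label{eq:BE}
\dK\Big(\frac{u\cdot T-n\partial_u\psi(\beta)}{\sqrt{n\partial_u^2\psi(\beta)}},Z\Big)\le\frac C{\sqrt n},
\end{equation}
where $C$ does not depend on $n$.
\end{theorem}

The rate is optimal whenever $u\cdot T$ is integer valued. The next theorem has no exceptional set.

\begin{theorem}\label{thm:all}
Let $\beta\in\cB$. Let $n\to\infty$ so that $\mathbf n-n\alpha$ converges, which is no restriction if $q=1$.
\begin{enumerate}
\item[\rm(i)] $Z_n(\beta)\sim c\,n^{\kappa}(\log n)^je^{n\psi(\beta)}$ for some $c>0$, rational $\kappa$ and integer $j\ge0$.
\item[\rm(ii)] For each fixed radius, the empirical distribution of the balls about the vertices converges in law to a random probability measure on rooted trees.
\item[\rm(iii)] For every nondegenerate $u$, $\dK(u\cdot T,Y_n^*)\to0$ for some $Y_n^*$ as in \eqref{eq:form}. The law of $\Gamma$ has finitely many atoms, all rational.
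\end{enumerate}
\end{theorem}

\begin{corollary}[Edge and subgraph counts]
{\rm (i)} In Example~\ref{ex:edge}, let $T_1=E(G)$ and fix any stable $\beta_2,\dots,\beta_k$. Then the number of edges satisfies \eqref{eq:BE} for all $\beta_1$ outside a discrete subset of $\R$.

{\rm (ii)} Take as shapes non-isomorphic connected graphs $H_1,\dots,H_k$ of maximum degree at most $D$. Require $G(\omega)$ to have maximum degree at most $D$, and let $T_i$ count the copies of $H_i$ in $G(\omega)$. For all $\beta$ outside a closed null subset of $\R^k$, the bound \eqref{eq:BE} holds for every $u\ne0$. In particular, $(T-n\nabla\psi(\beta))/\sqrt n$ has a nonsingular normal limit.
\end{corollary}

\begin{proof}
For (i), condition \eqref{eq:stable} does not depend on $\beta_1$, and a single edge shows that the first coordinate vector is nondegenerate. For (ii), $\cB=\R^k$. Given $u\ne0$, choose $H_i$ with the fewest edges subject to $u_i\neq0$. A single block $\tau$ of this shape has $u\cdot\Delta(\tau)=u_i$. Now apply Theorem~\ref{thm:BE}.
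\end{proof}

Part (ii) contrasts with the dense subcritical model, where all subgraph counts are asymptotically perfectly correlated with the edge count (\citet{FLSZ}).

\begin{example}[A phase transition]\label{ex:pt}
In \eqref{eq:intro}, restrict the degrees to at most $4$. Let $T_1=E(G)$, and let $T_2$ count the vertices of degree $1$, $2$ or $3$. If $\beta_2$ is sufficiently negative, then $\psi(\cdot,\beta_2)$ fails to be differentiable at some point, so $\cC\neq\emptyset$. The proof is in Section~\ref{sec:pfex}.
\end{example}

\begin{remark}
The proof does not locate $\cC$ or make the constant in \eqref{eq:BE} explicit. The boundary of $\cB$ and models with growing mean degree are not covered. For the edge--two-star--triangle model, \citet{LLL} have results in these directions.
\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:pf1}

We use two facts from real analytic geometry. A \emph{unit} is a nowhere vanishing analytic function.

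\smallskip\noindent
(R) (\citet{Hir}; see \citet{BM}.) Let $f_1,\dots,f_m$ be analytic near a compact set, none vanishing on an open set. There is a proper analytic map $\sigma$ from a manifold onto a neighborhood of the set, which is an isomorphism over $\{f_1\cdots f_m\ne0\}$. Every point is the center of a chart in which each $f_i\circ\sigma$ and the Jacobian of $\sigma$ are monomials times units.

\smallskip\noindent
(S) (See \citet{DM}.) The function $\psi=\max_QF$ is locally subanalytic. It is therefore analytic outside a relatively closed null set. If $l=1$, this set is discrete, and for each $\beta_0$ there is an even $N$ such that $t\mapsto\psi(\beta_0\pm t^N)$ is analytic near $0$.

\smallskip
In this section $G=\psi-F$. By \eqref{eq:interior}, $G\ge0$ near $Q\times U$, and $G(\cdot,\beta)$ does not vanish on an open set. Until the last step, we replace the sum in \eqref{eq:laplace} by $\int_Qae^{nF}d\xi$ and give $\xi_n$ the density proportional to $ae^{-nG}$ on $Q$.

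\medskip\noindent\textbf{Proof of (i).}
Fix $\beta$ and apply (R) to $G(\cdot,\beta)$. Cover $\sigma^{-1}\{G=0\}$ by finitely many charts centered in this set. Take a partition of unity whose functions are positive at the centers, and split the charts into orthants. After absorbing a unit into one coordinate, the measure $ae^{-nG}d\xi$ becomes, up to exponentially small mass, a finite sum of measures
\[
\tilde a(y)\,y^\nu e^{-ny^\kappa}dy\quad\text{on }(0,1)^d,
\]
with $\tilde a\geq0$ continuous and $\tilde a(0)>0$. Let $\lambda=\min_i(\nu_i+1)/\kappa_i$, and let $J$ be the set of minimizing indices. Primes will denote the other coordinates. Change variables to $(E,\zeta,y')$, with $\zeta$ in the unit simplex of $\R^J$, by
\[
E=ny^\kappa,\qquad \ell=\log(ny'^{\kappa'}/E),\qquad y_i^{\kappa_i}=e^{-\ell\zeta_i}\quad(i\in J).
\]
The measure becomes a constant times
\[
n^{-\lambda}\,\ell^{|J|-1}1_{\{\ell>0\}}\,E^{\lambda-1}e^{-E}\,\tilde a(y)\,y'^{\nu'-\lambda\kappa'}\,dE\,d\zeta\,dy' .
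\]
All exponents of $y'$ exceed $-1$, and $\ell\le\log n+|\log E|$. By dominated convergence, the mass is asymptotic to a positive multiple of $n^{-\lambda}(\log n)^{|J|-1}$. Also, the law of $(E,\zeta,y')$ converges in total variation to a product law in which $E$ is distributed as $E_\lambda$ and $\zeta$ is uniform.

Only the charts with the smallest $\lambda$, and among these the largest $|J|$, contribute to the limit. This proves \eqref{eq:laplace}. It also shows that $\xi_n$ converges in law to a mixture of the variables $\sigma(0,y')$, and that the limit laws for different $a$ are mutually absolutely continuous.

Let $m=\partial_uF$ and $s=(\partial_u^2F)^{1/2}$. In each contributing chart put $A_0=m(\sigma(0,y'))$ and $A_2=s(\sigma(0,y'))$. By analyticity, $A_0$ is either constant or has a continuous law. Hence the limit law of $m(\xi_n)$ has finitely many atoms $c_1,c_2,\dots$, which do not depend on $a$. Repeat the construction, now resolving the functions $m-c_i$ together with $G$ wherever they are not identically zero.

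It suffices to treat one contributing chart, and by convergence in total variation we may give $(E,\zeta,y')$ its limit law. We use P\'olya's theorem: if two sequences converge to the same continuous law after the same increasing transformations, then their Kolmogorov distance tends to $0$.

If $A_0$ has a continuous law, take $(A_1,\Gamma)=(0,1/2)$ and divide by $n$. Otherwise $A_0=c$ is one of the $c_i$. If $m\equiv c$, the same choice works after subtracting $nc$ and dividing by $\sqrt n$. In the remaining case $m\circ\sigma-c=w(y)y^p$, where $w$ is a unit and $p_i>0$ for some $i\in J$. Put
\[
\Gamma=1-\sum_{i\in J}\frac{p_i}{\kappa_i}\zeta_i,\qquad A_1=w(0,y')\,y'^{p'-(1-\Gamma)\kappa'} .
\]
Then, almost surely,
\[
Y_n-nc=(1+o(1))\,n^\Gamma E^{1-\Gamma}A_1+(1+o(1))\sqrt n\,A_2Z .
\]
Either $\Gamma$ is a rational constant or it has a continuous law. In the first case divide by $n^{\max(\Gamma,1/2)}$. In the second, divide by $\sqrt n$ on the event $\{\Gamma<1/2\}$, and apply $x\mapsto\operatorname{sgn}(x)\log(1+|x|)/\log n$ on $\{\Gamma>1/2\}$. Each of the resulting limit laws is continuous. On $\{\Gamma<1/2\}$ we may replace $(A_1,\Gamma)$ by $(0,1/2)$. This proves (i).

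By \eqref{eq:laplace}, $\int_Qe^{-nG/2}\le C\int_Qe^{-nG}$. Writing $L=L(a)$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:EG}
\E e^{nG(\xi_n)/2}\le Ce^{L},\qquad n\,\E G(\xi_n)\le C(1+L).
\end{equation}

\medskip\noindent\textbf{An integration by parts formula.}
At a nondegenerate maximizer, a change of $\beta$ can be compensated by a translation of $\xi$. The next lemma gives a substitute for this translation in general.

\begin{lemma}\label{lem:field}
There is a set $\cC$ as in Theorem~\ref{thm:general}(ii), outside which $\psi$ is analytic and the following holds. For every $u$ there are bounded measurable $v:Q\to\R^d$ and $\theta:Q\to\R$ such that
\begin{equation}\label{eq:ibp}
\int(v\cdot\nabla\Phi+\theta\Phi)\,d\xi=0
\end{equation}
for all smooth $\Phi$ supported in the interior of $Q$. Moreover, $D=\partial_u+v\cdot\nabla_\xi$ satisfies
\begin{equation}\label{eq:D}
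|DG|\le CG,\qquad|D\partial_uG|\le C\sqrt G\qquad\text{a.e.\ on }Q.
\end{equation}
\end{lemma}

\begin{proof}
The assertion is local in $\beta$. Take a closed cube $K$ near which $\psi$ is analytic, and apply (R) to $G$ as a function of $(\xi,\beta)$ near $Q\times K$. Let $b$ be the $\beta$-component of $\sigma$. Cover $\sigma^{-1}(Q\times K)$ by finitely many closed coordinate cubes. In each of them $G\circ\sigma$ is $y^{2\kappa}$ times a unit, the exponents being even because $G\ge0$.

Exclude the critical values of $b$ restricted to each set $\{y_i=0,\ i\in I\}$ in each cube, allowing $I=\emptyset$. By Sard's theorem these form a compact null set. If $l=1$ the set is finite, since an analytic function has finitely many critical values on a compact set.

Let $\beta$ be an interior point of $K$ that was not excluded. At a point of $\sigma^{-1}(Q\times\{\beta\})$, let $I$ be the set of vanishing coordinates. Near this point there is a smooth vector field $\mathcal V$ with $db(\mathcal V)=u$ and with no component along $\partial/\partial y_i$ for $i\in I$. It maps every monomial to a smooth multiple of itself. Hence $|\mathcal V(G\circ\sigma)|\le C\,G\circ\sigma$, and the divergence $\theta$ of $\mathcal V$ with respect to the pullback of $d\xi\,d\beta$ is smooth.

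Since $G$ is smooth and nonnegative, $|\partial_uG|\le C\sqrt G$. The analytic function $(\partial_uG)\circ\sigma$ is therefore divisible by $y^\kappa$, and so $|\mathcal V((\partial_uG)\circ\sigma)|\le C\sqrt{G\circ\sigma}$. All these properties survive when the local fields are patched by a partition of unity.

Define $v$ by $d\sigma(\mathcal V)=(v,u)$. Both $v$ and $\theta$ are bounded functions of $\xi$ off the null set $\{G(\cdot,\beta)=0\}$, and \eqref{eq:D} holds. The flow of $\mathcal V$ maps the fiber over $\beta$ to the fiber over $\beta+tu$. The integral of $\Phi\circ\sigma$ over this fiber, against the pullback of $d\xi$, equals $\int\Phi\,d\xi$ for all small $t$. Differentiating at $t=0$ gives \eqref{eq:ibp}.

When $l=1$, we must also rule out accumulation of excluded values at a singular point $\beta_0$ of $\psi$. By (S), the argument above applies near $t=0$ to the parameter $t$ given by $\beta=\beta_0\pm t^N$. It excludes finitely many $t$, and for $t\ne0$ the conclusion is unaffected by the change of parameter.
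\end{proof}

\noindent\textbf{Proof of (ii).}
Let $\beta\notin\cC$. We may assume $L\le\sqrt n$. Put $\varsigma^2=\partial_u^2\psi(\beta)$ and $g=\partial_uG$, so that $s^2=\varsigma^2-\partial_ug$. At a zero of $G$ we have $\partial_ug\ge0$, and hence $\varsigma^2>0$. Let
\[
W=\frac{Y_n-n\partial_u\psi}{\sqrt n}=-\sqrt n\,g(\xi_n)+s(\xi_n)Z .
\]
Let $f$ be the bounded solution of the Stein equation
\[
\varsigma^2f'(w)-wf(w)=1_{\{w\le x\}}-\P(\varsigma Z\le x).
\]
Both $f$ and $f'$ are bounded uniformly in $x$ \citep[Lemma~2.3]{CGS}. Gaussian integration by parts and the identity $g=DG-v\cdot\nabla G$ give
\[
\E Wf(W)=\E s^2f'(W)+\sqrt n\,\E(v\cdot\nabla G)f(W)-\sqrt n\,\E(DG)f(W).
\]
Apply \eqref{eq:ibp} to $\Phi=\vartheta\,ae^{-nG}\,\E_Zf(-\sqrt ng+sZ)$, where the cutoff $\vartheta$ equals $1$ near $\{G=0\}$. By \eqref{eq:EG}, the region $\{\vartheta\ne1\}$ has exponentially small probability. Therefore
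\[
n\,\E(v\cdot\nabla G)f(W)=\E\big[(-\sqrt n\,v\cdot\nabla g+Z\,v\cdot\nabla s)f'(W)\big]+O(1+L).
\]
Since $s^2-v\cdot\nabla g=\varsigma^2-Dg$, the bounds \eqref{eq:D} and \eqref{eq:EG} yield
\[
|\E[\varsigma^2f'(W)-Wf(W)]|\le C\Big(\E\sqrt G+\sqrt n\,\E G+\frac{1+L}{\sqrt n}\Big)\le\frac{C(1+L)}{\sqrt n}.
\]

\medskip\noindent\textbf{Return to the lattice.}
Again let $L\le\sqrt n$. We have $|\nabla G|\le C\sqrt G$. Hence, across a cell of $n^{-1}\Z^d$, the function $\log(ae^{nF})$ varies by at most $C(\sqrt G+(1+L)/n)$. The distribution function of $nm+\sqrt nsZ$ varies by at most $C/\sqrt n$. Cells meeting $\partial Q$ have exponentially small relative weight. By \eqref{eq:EG}, passing from the integral to the sum changes the normalizing constant by a factor $1+O((1+L)/\sqrt n)$, and the law of $Y_n$ by $O((1+L)/\sqrt n)$ in $\dK$. This completes the proof. \qed

\section{Proof of Theorems \ref{thm:BE} and \ref{thm:all}}\label{sec:pf2}

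Fix a closed cube $K\subset\cB$ and a point $\beta_0$ in its interior. We first cut the configuration into pieces and express the model through the numbers of pieces (Steps 1--3). We then identify an analytic function $F$ and verify \eqref{eq:interior} (Steps 4--5). Finally we apply Theorem~\ref{thm:general}. Constants $c,C>0$ never depend on $n$.

\medskip\noindent\textbf{Step 1: Cutting and gluing.}
Choose finitely many admissible \emph{test trees} whose vectors $\Delta(\tau)$ span the same space as those of all admissible trees. Increase $r$ so that the test trees and the forbidden configurations have diameter at most $2r$. Put $R=2r+1$, and let $M$ be a large constant to be chosen in Step 2.

A block $e$ is \emph{big} if $B_R(\omega,e)$ contains more than $M$ blocks. It is \emph{light} if it is not big, $B_R(\omega,e)$ is acyclic, and its component is not a test tree. These properties are determined by $B_R(\omega,e)$. The \emph{type} $t$ of a light block is the isomorphism class of this ball. It consists of a shape of size $h_t$ and the trees $\tau_{t,i}=B_{2r}(\omega\setminus e,v_i)$ at its vertices $v_1,\dots,v_{h_t}$. There are finitely many types.

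Delete every light block, and leave at its $i$th vertex a \emph{stub} with label $(t,i)$. The resulting components, with their stubs, are the \emph{pieces} of $\omega$. Let $|\pi|$ be the number of vertices of a piece $\pi$. A vertex with a stub has degree at most $M$, where degrees include stubs. Thus there are finitely many isomorphism classes of pieces of each size $s$, and at most $C^s$ acyclic ones. The \emph{completion} $\pi^+$ is obtained by attaching at each stub $(t,i)$ a new block carrying new copies of $\tau_{t,j}$, $j\ne i$. It has at most $C|\pi|$ vertices.

A family of disjoint pieces is \emph{balanced} if, for each $t$, the number $m_t$ of stubs labelled $(t,i)$ does not depend on $i$. A \emph{gluing} groups these stubs into $m_t$ blocks, with one stub of each label $(t,i)$ in each block. It is \emph{good} if no glued block lies on a cycle of length at most $2R$. A repeated vertex in a block counts as a cycle of length two.

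\begin{lemma}\label{lem:glue}
{\rm (a)} An admissible $\omega$ is a good gluing of its pieces. For each piece $\pi$, the balls of radius $R$ about its nodes and about the blocks at its stubs are the same in $\omega$ as in $\pi^+$. The completion $\pi^+$ is admissible and has $\pi$ as a piece.

{\rm (b)} A good gluing of any balanced family of pieces is an admissible configuration with exactly these pieces.
\end{lemma}

\begin{proof}
The first claim holds because the ball about a light block is acyclic.

Now consider any good gluing $\omega$. In a ball of radius at most $R$, the fundamental cycles of a breadth-first spanning tree have length at most $2R$. So every incidence at a glued block is a bridge of the ball. Consequently, the ball about a node of $\pi$ is built from its ball within $\pi$. At each stub in range we attach, disjointly, the glued block $e$ and balls of smaller radius in $\omega\setminus e$ about the other vertices of $e$.

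In case (a) the attached balls are truncations of the $\tau_{t,j}$, which proves the claim about balls. A forbidden configuration in $\pi^+$ would lie in an attached tree or in a ball about a vertex of $\pi$, and so would occur in $\omega$. This proves (a). In particular, for a stub $(t,i)$ with block $e$ and vertex $v$, we have $B_{2r}(\pi^+\setminus e,v)\cong\tau_{t,i}$.

For (b), we show by induction on $j\le2r$ that $B_j(\omega\setminus e,v_i)$ is the truncation of $\tau_{t,i}$, for every glued block $e$ with labels $(t,\cdot)$. By the description above and the induction hypothesis, this ball agrees with the corresponding ball in the completion of the piece of $v_i$. By (a), that ball is the required truncation. It follows that all balls of radius $R$ agree with those in the completions, which gives (b).
\end{proof}

In particular $T(\omega)=\sum_\pi T(\pi)$, where $T(\pi)=\sum_{v\in\pi}\phi(B_{2r}(\pi^+,v))$. Put
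\[
w_\beta(\pi)=e^{\beta\cdot T(\pi)}/\aut(\pi),\qquad \chi(\pi)=|\pi|-\rk\pi,
\]
where automorphisms may also permute equal stubs at a vertex. We have $\chi=1$ for acyclic pieces and $\chi\le0$ otherwise.

Let $\cP$ be the set of classes of acyclic pieces, and let $N=(N_\pi)_{\pi\in\cP}$ count them in $\omega$. Let $\cD$ be the multiset of classes of cyclic pieces, and define $|\cD|$, $T(\cD)$ and $\chi(\cD)$ by summation. A balanced family has $\prod_t(m_t!)^{h_t-1}$ gluings. Let $p(\cD,N)$ be the fraction that are good. Counting the placements of the pieces on the labelled vertices and using Lemma~\ref{lem:glue}, we get, for balanced $(\cD,N)$ with color counts $\mathbf n$,
\begin{equation}\label{eq:exact}
Z_n\,\P(\cD,N)=w_\beta(\cD)\,n^{\chi(\cD)}\prod_c\frac{n_c!}{n^{n_c}}\prod_t\Big(\frac{m_t!}{n^{m_t}}\Big)^{h_t-1}\prod_{\pi\in\cP}\frac{(nw_\beta(\pi))^{N_\pi}}{N_\pi!}\;p(\cD,N).
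\end{equation}
Here $w_\beta(\cD)$ is the product of the weights of the pieces in $\cD$, divided by the factorials of their multiplicities.

\medskip\noindent\textbf{Step 2: The pieces are small.}
Apply \eqref{eq:stable} to the vertices of a set $S$ one at a time. This gives a constant $\Theta\geq1$ such that, for $\beta\in K$,
\begin{equation}\label{eq:delete}
\P(\omega)\le\Theta^{|\omega_S|}\,n^{-\rk\omega_S}\,\P(\omega\setminus\omega_S).
\end{equation}
Let $\cK(S)$ consist of $S$ and the vertices joined to $S$ by chains of big blocks. Let $\cN(S)$ be the set of nodes within distance $R+1$ of $\cK(S)$.

\begin{lemma}\label{lem:tail}
If $M$ is large enough, then for all $\beta\in K$, all nonempty $S$ and all vertices $v$,
\[
\E e^{|\cN(S)|}\le C^{|S|},\qquad\E\big[e^{|\cN(\{v\})|};\ \cN(\{v\})\text{ contains a cycle}\big]\le C/n .
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $M$. Among the big blocks meeting $\cK(S)$, choose a maximal set $e_1,\dots,e_s$ with mutual distances greater than $2R$. By maximality, these can be ordered so that each is within distance $4R+2$ of $S$ or of an earlier one. Hence they lie in a set $\gamma_0\subset\omega$ of at most $(2R+2)s$ blocks, every component of which meets $S$.

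Let $S'$ be the set of vertices within distance $3R+2$ of $S$ or of a vertex of $\gamma_0$, and let $\gamma=\omega_{S'}$. Then $\cN(S)$ lies in $S\cup\gamma$, so $|\cN(S)|\le|S|+C|\gamma|$. The balls $B_R(\omega,e_i)$ are disjoint, so $|\gamma|\ge Ms$. The pair $(\gamma_0,\gamma)$ determines $S'$. Thus \eqref{eq:delete} gives, for a constant $z$,
\begin{equation}\label{eq:peierls}
\E e^{|\cN(S)|}\le e^{|S|}\sum_{s\ge0}e^{-Ms}\sum_{(\gamma_0,\gamma)}z^{|\gamma|}n^{-\rk\gamma}.
\end{equation}

Explore $\gamma_0$ from $S$, and then the rest of $\gamma$ breadth first. Attach each block at one vertex already seen, and give it new copies of its other vertices. This represents $(\gamma_0,\gamma)$ by a forest $f$ rooted at $S$, whose other vertices carry labels in $\{1,\dots,n\}$, possibly repeated. There are $n^{\rk f}$ labellings of $f$, and at least $\aut(f)$ of them represent the given pair. So the inner sum in \eqref{eq:peierls} is at most $\sum_fz^{\#\text{blocks}}/\aut(f)$.

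The forest consists of a skeleton coming from $\gamma_0$, with a tree of bounded height at each of its $O(s+|S|)$ vertices. There are at most $C^{s+|S|}$ skeletons. Let $g_j$ be the sum of $z^{\#\text{blocks}}/\aut$ over rooted trees of height at most $2j$. It is finite, because $g_0=1$ and $g_{j+1}=\exp(z\sum h\,g_j^{h-1})$, where the sum is over the shapes and $h$ is their size. The inner sum is therefore at most $C^{s+|S|}$, and the first bound follows for large $M$.

If $S=\{v\}$ and $\gamma$ contains a cycle, then two labels coincide. This holds for at most a fraction $C|\gamma|^2/n$ of the labellings. Increasing $z$ gives the second bound.
\end{proof}

Fix such an $M$. If the piece of $v$ is cyclic, then $\cN(\{v\})$ contains a cycle. Indeed, either all blocks of the piece are big, or some block meeting $\cK(\{v\})$ is neither big nor light and so has a cycle in its ball. Since $\phi$ grows polynomially,
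\begin{equation}\label{eq:cyclic}
\E|\cD|+\E|T(\cD)|\le C .
\end{equation}
By Lemma~\ref{lem:glue}(a), an acyclic piece is a test tree or has only big blocks. Choosing one vertex in each of $j$ pieces, we obtain a constant $C_0$ such that
\begin{equation}\label{eq:mom}
\E\sum_{\pi_1,\dots,\pi_j}e^{|\pi_1|+\dots+|\pi_j|}\le(C_0n)^j\qquad(j\ge1,\ \beta\in K),
\end{equation}
where the sum is over distinct acyclic pieces of $\omega$.

Let $\cE(A)$ be the event that $|\cD|\le\sqrt n$, all degrees are at most $\log^2n$, and $\sum N_\pi|\pi|^2\le An$. Then
\begin{equation}\label{eq:good}
\P(\cE(3C_0)^c)\le C/\sqrt n .
\end{equation}
The first two conditions are handled by \eqref{eq:cyclic} and Lemma~\ref{lem:tail}. For the third, \eqref{eq:mom} with $j=1$ shows that all acyclic pieces have size at most $3\log n$, except with probability $O(n^{-2})$. In that case $\sum N_\pi|\pi|^2>3C_0n$ forces the sum in \eqref{eq:mom} to exceed $(2C_0n)^j$ for $j=\lceil\log_2n\rceil$. This has probability at most $1/n$.

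\medskip\noindent\textbf{Step 3: The probability of a good gluing.}
For a sequence $\rho$ indexed by $\cP$, write $\langle\rho,g\rangle=\sum_\pi\rho_\pi g(\pi)$. Let $X(\pi)$ be the vector of color counts and stub counts $X_{t,i}(\pi)$ of $\pi$. Define
\[
\mu(\rho)=\sum_{j=1}^R\frac1{2j}\sum\prod_{l=1}^j\frac{\langle\rho,g_l\rangle}{\langle\rho,X_{t_l,1}\rangle}.
\]
The inner sum is over types $t_l$, positions $i_l\ne i_l'$ and distances $d_l$ with $\sum_l(d_l+2)\le2R$, indices being taken modulo $j$. The function $g_l(\pi)\le C|\pi|^2$ counts ordered pairs of distinct stubs of $\pi$ that have labels $(t_l,i_l')$ and $(t_{l+1},i_{l+1})$ and lie at distance $d_l$.

\begin{lemma}\label{lem:poisson}
Fix $\varepsilon>0$. Consider a balanced family on $n$ vertices with $|\cD|\le\sqrt n$, all degrees at most $\log^2n$, and all $m_t\ge\varepsilon n$. Then
\[
p(\cD,N)=e^{-\mu(N/n)}+O\big((1+|\cD|)n^{-3/4}\big).
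\]
\end{lemma}

\begin{proof}
Write $\ell_n$ for a quantity bounded by $C(\log n)^C$. A \emph{circuit} is a cyclic sequence of $j$ potential blocks with disjoint stubs, each with distinct entry and exit stubs, taken up to rotation and reversal. We require each exit to lie in the same piece as the next entry, at a distance $d_l$, with $\sum(d_l+2)\le2R$. A gluing is good exactly when the number $W$ of circuits that it contains is zero.

A uniform gluing is given by independent uniform bijections from the stubs $(t,1)$ to the stubs $(t,i)$, $i\ge2$. It contains a given circuit $\gamma$ with probability $p_\gamma=(1+O(1/n))\prod_lm_{t_l}^{1-h_{t_l}}$. A circuit is specified by $j$ exit--entry pairs and $\sum_l(h_{t_l}-2)$ further stubs. Call these its \emph{parts}. Each part has at most $n\ell_n$ choices, of which at most $|\cD|\ell_n$ lie in cyclic pieces. The choices in which two parts lie within distance $10R$ in one piece have total weight at most $\ell_n/n$. Hence $\E W\le\ell_n$ and $\E W=\mu(N/n)+O((1+|\cD|)\ell_n/n)$.

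By the Stein--Chen method \citep[Theorem~1.B]{BHJ},
\[
|\P(W=0)-e^{-\E W}|\le\sum_\gamma p_\gamma\,\E|W-W_\gamma| ,
\]
where $W_\gamma+1$ has the law of $W$ given that $\gamma$ is present. We construct $W_\gamma$ by forcing each required value of each bijection with a transposition. This alters a bounded number of blocks, so $|W-W_\gamma|\le\ell_n$.

Suppose that the parts of $\gamma$ are far apart. Reveal the original gluing within distance $3R$ of them. At most $\ell_n$ stubs are revealed, each uniform among at least $\varepsilon n/2$ stubs. With probability $1-\ell_n/n$, none falls within distance $10R$, inside its piece, of a part or of an earlier stub. In that case the explored neighborhoods are disjoint and all their glued incidences are bridges. Then no circuit uses an altered block before the transpositions, and only $\gamma$ does afterwards, so $W=W_\gamma$. The sum above is thus at most $\ell_n/n$.
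\end{proof}

\noindent\textbf{Step 4: The finite-dimensional formula.}
Let $\Lambda$ be the lattice generated by the $X(\pi)$, $\pi\in\cP$, and let $V$ be its span. Isolated vertices are pieces, so we may regard $\mathbf n$ as an element of $\Lambda$ and $\alpha$ as an element of $V$. Let $\Lambda_0\subset\Lambda$ consist of the balanced vectors with zero color counts. We identify $\Lambda_0$ with $\Z^d$ and its span with $\R^d$. For $\xi$ in this span, $\xi_t$ denotes the common value of the coordinates $(t,i)$.

Let $\mathbf X=\langle N,X\rangle$. Let $b_\cD$ be the value of $\mathbf X-\mathbf n$ for the disjoint union of the completions of the pieces in $\cD$. This configuration has cyclic part $\cD$. For any $\omega$ with cyclic part $\cD$, we can therefore write
\begin{equation}\label{eq:xi}
\mathbf X=\mathbf n+b_\cD+n\xi,\qquad m_t=n\xi_t+c_t(\cD),\qquad\xi=\xi(\omega)\in n^{-1}\Z^d,
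\end{equation}
with $|b_\cD|+|c_t(\cD)|\le C|\cD|$. Conversely, any $N$ satisfying the first equation forms with $\cD$ a balanced family with color counts $\mathbf n$.

For $y\in V$, let $\Pi(y,\beta)=\sum_{\pi\in\cP}w_\beta(\pi)e^{y\cdot X(\pi)}$. On the interior of the convex set $\{\Pi<\infty\}$, this function is analytic and $\nabla_y^2\Pi$ is positive definite on $V$. Hence $(y,\beta)\mapsto(\nabla_y\Pi,\beta)$ is an analytic diffeomorphism onto an open set. Let $\cO$ be the open set of $(\xi,\beta)$ for which $(\alpha+\xi,\beta)$ lies in this image, and let $y=y(\xi,\beta)$ be the preimage. On $\cO$ put $\rho_\pi(\xi,\beta)=w_\beta(\pi)e^{y\cdot X(\pi)}$ and
\begin{equation}\label{eq:F}
F(\xi,\beta)=\Pi(y,\beta)-y\cdot(\alpha+\xi)+\sum_c\eta(\alpha_c)+\sum_t(h_t-1)\eta(\xi_t),
\end{equation}
where $\eta(x)=x\log x-x$. Every label occurs in an acyclic piece, as we see by cutting the tree $t$ itself. So $\xi_t>0$, and $F$ is analytic on $\cO$. Differentiation gives
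\begin{equation}\label{eq:derivs}
\partial_uF=\langle\rho,u\cdot T\rangle,\qquad\partial_u^2F=\min_{z\in V}\big\langle\rho,(u\cdot T-z\cdot X)^2\big\rangle .
\end{equation}
A test tree $\tau$ is a piece without stubs, so $X(\tau)$ is the sum of the vectors of its vertices taken in isolation. Thus $\partial_u^2F=0$ would force $u\cdot\Delta(\tau)=0$ for all test trees. We conclude that $\partial_u^2F>0$ for nondegenerate $u$.

\begin{lemma}\label{lem:local}
Fix $\beta\in K$, a nondegenerate $u$, and a compact set $Q'$ with $Q'\times\{\beta\}\subset\cO$. Suppose that $\delta=(1+|\cD|)/\sqrt n$ is at most a small constant, and that the degrees in $\cD$ are at most $\log^2n$. Then, uniformly for $\xi\in Q'\cap n^{-1}\Z^d$:
\begin{enumerate}
\item[\rm(a)] $Z_n\P(\cD,\xi)=(1+O(\delta))\,n^{\kappa_0+\chi(\cD)}a_\cD(\xi)e^{nF(\xi,\beta)}$, where $2\kappa_0$ is a fixed integer. The smooth function $a_\cD>0$ has $L(a_\cD)\le C(1+|\cD|)$ on $Q'$, and it depends on $n$ only continuously through $\mathbf n-n\alpha$.
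\item[\rm(b)] Given $(\cD,\xi)$, the law of $u\cdot(T-T(\cD))$ is within $C\delta$ of $N(n\partial_uF,n\partial_u^2F)$ in $\dK$.
\item[\rm(c)] Fix $\cD$ and $g=O(|\pi|^2)$. Given $(\cD,\xi)$, we have $\langle N/n-\rho,g\rangle\to0$ in probability, and all degrees are at most $\log^2n$ with probability tending to one.
\end{enumerate}
Parts {\rm(a)} and {\rm(c)} do not involve $u$.
\end{lemma}

\begin{proof}
Under $\tilde\P$, let the $N_\pi$ be independent Poisson variables with means $n\rho_\pi$. Let $\mathcal A$ be the event $\mathbf X=n(\alpha+\xi)+b$, where $b=b_\cD+\mathbf n-n\alpha$. On $\mathcal A$, the product over $\cP$ in \eqref{eq:exact} equals
\[
\exp\{n\Pi-ny\cdot(\alpha+\xi)-y\cdot b\}\,\tilde\P(N).
\]
So the law of $N$ given $(\cD,\xi)$ is $\tilde\P(\cdot\mid\mathcal A)$ reweighted by $p(\cD,N)$.

Since $(y,\beta)$ is an interior point, $X$ and $T$ have finite exponential moments under $\rho$, uniformly on $Q'$. For a function $g$ with finite moments put $\tilde g=\langle N-n\rho,g\rangle/\sqrt n$. Let $\mathbb T$ be the Voronoi cell of the dual lattice $2\pi\Lambda^*$. Fourier inversion gives
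\[
H(t):=\tilde\E[e^{it\tilde g};\mathcal A]=c_\Lambda n^{-\dim V/2}\int_{\sqrt n\mathbb T}\exp\Big\{n\langle\rho,e^{i\varphi}-1-i\varphi\rangle-\frac{i\zeta\cdot b}{\sqrt n}\Big\}d\zeta,
\]
where $\varphi=(\zeta\cdot X+tg)/\sqrt n$. The $X(\pi)$ generate $\Lambda$, so at $t=0$ the integrand is bounded by $e^{-c|\zeta|^2}$. Taylor expansion at $t=0$, and two differentiations in $t$, give
\begin{equation}\label{eq:llt}
\tilde\P(\mathcal A)=(1+O(\delta))\,c_\Lambda'\,n^{-\dim V/2}(\det\nabla_y^2\Pi)^{-1/2},\qquad\tilde\E[\tilde g^2\mid\mathcal A]\le C .
\end{equation}

Now take $g=u\cdot T-z\cdot X$ with the minimizing $z$ in \eqref{eq:derivs}. Then $\langle\rho,gX\rangle=0$ and $\langle\rho,g^2\rangle=s^2:=\partial_u^2F>0$. For $|t|\le c\sqrt n$ the integrand is bounded by $e^{-c(|\zeta|^2+t^2)}$. By Taylor expansion, it and its $t$-derivative differ from those of $\exp(-\zeta^\top\nabla_y^2\Pi\,\zeta/2-s^2t^2/2)$ by at most $C\delta e^{-c(|\zeta|^2+t^2)}$. Hence
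\[
|H(t)/H(0)-e^{-s^2t^2/2}|\le C\delta|t|e^{-ct^2}\qquad(|t|\le c\sqrt n).
\]
On $\mathcal A$ we have $\langle N,u\cdot T\rangle=n\partial_uF+\sqrt n\,\tilde g+z\cdot b$. Esseen's smoothing inequality now gives (b) under $\tilde\P(\cdot\mid\mathcal A)$.

Under this law, a piece of size greater than $\log^2n$ occurs with probability $O(1/n)$. By Lemma~\ref{lem:poisson} and \eqref{eq:llt},
\[
\tilde\E\big[\,|p(\cD,N)-e^{-\mu(\rho)}|\ \big|\ \mathcal A\big]\le C\delta .
\]
The reweighting therefore changes the law by $O(\delta)$ in total variation, which proves (b) and (c). Summing \eqref{eq:exact} over $N$ and using Stirling's formula gives (a), with $a_\cD(\xi)$ proportional to
\[
e^{-y\cdot b-\mu(\rho)}(\det\nabla_y^2\Pi)^{-1/2}\prod_t\xi_t^{(h_t-1)(c_t(\cD)+1/2)} .\qedhere
\]
\end{proof}

\noindent\textbf{Step 5: Localization.}
We must show that $\xi(\omega)$ stays in a compact part of the domain of $F$. Give sequences on $\cP$ the norm $\sum_\pi|\pi||\rho_\pi|$. For constants $c_\pi>0$, let $\cM_\beta$ be the set of $\rho$ satisfying
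\begin{enumerate}
\item[(M1)] $\sum_\pi\rho_\pi e^{|\pi|}\le C_0$;
\item[(M2)] $\rho_\pi\ge c_\pi$ for all $\pi$;
\item[(M3)] $\langle\rho,X\rangle-\alpha$ lies in the span of $\Lambda_0$;
\item[(M4)] $\rho_\pi=w_\beta(\pi)e^{y\cdot X(\pi)}$ for some $y\in V$ and all $\pi$.
\end{enumerate}

\begin{lemma}\label{lem:loc}
The $c_\pi$ can be chosen so that the following holds for all $\beta\in K$ and $A<\infty$. Every nonnegative $\rho\notin\cM_\beta$ of finite norm has a neighborhood $\mathcal U$ with $\P(N/n\in\mathcal U,\ \cE(A))\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
If (M3) fails, the event is empty for small $\mathcal U$ and large $n$, by \eqref{eq:xi}.

If (M1) fails, some finite partial sum exceeds a number $C_1>C_0$. Take $j=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small. For $N/n$ near $\rho$, the sum in \eqref{eq:mom} is at least $(C_1n)^j$, and Markov's inequality applies.

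For (M2), let $\tau=\pi^+$, and let $J\le N_\pi$ be the number of components isomorphic to $\tau$. Let $j=\lfloor\varepsilon n\rfloor$, and let $\iota$ range over the ordered $j$-tuples of disjoint color-preserving placements of $\tau$. There are at least $(cn^{|\tau|})^j$ of these. Let $S$ be the set covered by $\iota$, and let $\omega^\iota$ be obtained by replacing $\omega_S$ by the $j$ copies of $\tau$. By \eqref{eq:delete}, the possible values of $\omega_S$ have total weight at most $e^{C|S|}$ relative to the empty set. Hence
\[
\P(\omega=\omega^\iota\mid\omega\setminus\omega_S)\ge(cn^{1-|\tau|})^j .
\]
On $\cE(A)$ there are at most $(M+2)n$ blocks for large $n$, so $|\omega_S|\le C\varepsilon n$ for at least half of the $\iota$. If also $J(\omega)\le\varepsilon n$, then $J(\omega^\iota)\le C_2\varepsilon n$ for these $\iota$. Since $\omega^\iota$ is a function of $\omega\setminus\omega_S$,
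\[
\tfrac12(c^2n)^j\,\P(J\le\varepsilon n,\ \cE(A))\le\sum_\iota\P(\omega=\omega^\iota,\ J\le C_2\varepsilon n)\le(\aut(\tau)C_2\varepsilon n)^j .
\]
The constants do not depend on small $\varepsilon$, on $A$ or on $\beta\in K$. The probability is thus exponentially small if $\varepsilon$ is small enough, and we take $c_\pi=\varepsilon$.

Finally, suppose that (M2) holds and (M4) fails. The $X(\pi)$ are integer vectors, so there is a finitely supported integer sequence $z$ with $\langle z,X\rangle=0$ and $\langle z,\log(w_\beta/\rho)\rangle>0$. Replace $N$ by $N'=N+\lfloor\varepsilon n\rfloor z$. This map is injective and preserves $\mathbf X$ and the $m_t$. For $\varepsilon$ and $\mathcal U$ small, it multiplies the product over $\cP$ in \eqref{eq:exact} by at least $e^{cn}$. On $\cE(A)$ the quantity $\mu(N'/n)$ is bounded, so $p(\cD,N')\ge c$ by Lemma~\ref{lem:poisson}. Hence $\P(\cD,N)\le Ce^{-cn}\P(\cD,N')$, and we sum over $(\cD,N)$.
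\end{proof}

We next claim that, for $\rho\in\cM_\beta$, the point $(y,\beta)$ in (M4) is interior to $\{\Pi<\infty\}$. Let $\mathbf 1\in V$ be the vector with $\mathbf 1\cdot X(\pi)=|\pi|$. By (M1), $\Pi(y+\mathbf 1,\beta)<\infty$. By \eqref{eq:stable}, $\beta'\cdot T(\pi^+)\le C|\pi|$ for $\beta'$ near $\beta$. Also $|T(\pi^+)-T(\pi)|\le C|\pi|$, because the ball of radius $2r$ about an added vertex lies in the ball of a light block. There are at most $C^s$ acyclic pieces of size $s$, so $(y-x\mathbf 1,\beta)$ is an interior point for large $x$. The claim follows by convexity.

The set of $(\rho,\beta)$ with $\beta\in K$ and $\rho\in\cM_\beta$ is compact. By the claim, $(\rho,\beta)\mapsto(\langle\rho,X\rangle-\alpha,\beta)$ maps it onto a compact subset of $\cO$. We can therefore choose a finite union $Q$ of closed cubes and an open set $U$ with $\beta_0\in U\subset K$, such that $Q\times U\subset\cO$ and
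\begin{equation}\label{eq:Q}
\langle\rho,X\rangle-\alpha\in\operatorname{int}Q\qquad(\beta\in U,\ \rho\in\cM_\beta).
\end{equation}
Fix $\beta\in U$. The set $\{\rho\ge0:\sum\rho_\pi|\pi|^2\le3C_0\}$ is compact. Outside a small neighborhood of $\cM_\beta$, it is covered by finitely many of the sets $\mathcal U$ of Lemma~\ref{lem:loc}. With \eqref{eq:good} and \eqref{eq:xi}, this gives
\begin{equation}\label{eq:inQ}
\P\big(\cE(3C_0),\ \xi(\omega)\in Q\big)\ge1-C/\sqrt n .
\end{equation}

We can now verify \eqref{eq:interior}. By \eqref{eq:cyclic}, \eqref{eq:inQ} and Lemma~\ref{lem:local}(a), $Z_n\le n^Ce^{n\max_QF}$. Let $\xi^*$ maximize $F(\cdot,\beta)$ on $Q$. By Lemma~\ref{lem:local}(a), with probability at least $n^{-C}$ we have $\cD=\emptyset$ and $\xi(\omega)$ equal to a lattice point nearest to $\xi^*$. Given this event, Lemma~\ref{lem:local}(c) shows that $N/n\to\rho(\xi^*,\beta)$ in norm, in probability, and that $\cE(A)$ holds with high probability for some $A$. Lemma~\ref{lem:loc} then forces $\rho(\xi^*,\beta)\in\cM_\beta$. By \eqref{eq:Q}, $\xi^*$ is interior to $Q$.

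These bounds also show that $n^{-1}\log Z_n(\beta)\to\max_QF(\cdot,\beta)=\psi(\beta)$ on $U$.

\medskip\noindent\textbf{Step 6: Conclusion.}
If $d=0$, there is no mixing over $\xi$, $\psi=F$ is analytic, and the arguments below apply directly with $A_1=0$. So let $d\ge1$.

For Theorem~\ref{thm:BE}, apply Theorem~\ref{thm:general}(ii) to $F$, with $\beta$ restricted to $\mathsf A\cap U$. Condition on $\cD$, with degrees at most $\log^2n$, and on $\xi(\omega)\in Q$. By Lemma~\ref{lem:local}(a) and (b), the law of $u\cdot(T-T(\cD))$ is within $C\delta$ in $\dK$ of that of $Y_n$ with $a=a_\cD$. This bound is trivial when $\delta$ is not small. Since $L(a_\cD)\le C(1+|\cD|)$, the conditional version of the left side of \eqref{eq:BE} is at most
\[
C\big(1+|\cD|+|T(\cD)|\big)/\sqrt n .
\]
Averaging and using \eqref{eq:cyclic} and \eqref{eq:inQ} proves \eqref{eq:BE}. Let $\cC$ be the complement of the largest open subset of $\mathsf A\cap\cB$ on which the conclusions hold. Since $\beta_0$ was arbitrary, $\cC$ is null, and it is discrete if $\mathsf A$ is a line.

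For Theorem~\ref{thm:all}, take $\beta_0=\beta$. For each fixed $\cD$, Lemma~\ref{lem:local}(a) and Theorem~\ref{thm:general}(i) give
\[
Z_n\,\P(\cD,\ \xi\in Q)\sim c_\cD\,n^{\kappa_0+d-\lambda+\chi(\cD)}(\log n)^je^{n\psi},\qquad c_\cD>0 .
\]
Here $\chi(\cD)\le0=\chi(\emptyset)$, and $\cD$ is tight by \eqref{eq:cyclic}. It follows that $c=\sum_{\chi(\cD)=0}c_\cD$ is finite, that (i) holds with this constant, and that the law of $\cD$ converges in total variation.

Given $\cD$, part (iii) follows from Lemma~\ref{lem:local}(b) and Theorem~\ref{thm:general}(i). The bounded shift $u\cdot T(\cD)$ is negligible because of the Gaussian term. We then mix over the limit law of $\cD$, noting that $\lambda$ and the possible atoms of $\Gamma$ do not depend on $\cD$.

Finally, the proportion of vertices with a given ball of radius $2r$ is $\langle N/n,g\rangle+O(|\cD|/n)$ for some $0\le g\le|\pi|$. Lemma~\ref{lem:local}(c) and the convergence in law of $\xi_n$ give joint convergence of these proportions. The limits sum to $\sum_\pi\rho_\pi|\pi|=1$. Since $r$ can be increased without changing the model, (ii) follows. \qed

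\section{Proof of Example \ref{ex:pt}}\label{sec:pfex}

Let $p=(p_0,\dots,p_4)$ be a degree distribution with mean $\bar d$. Counting pairings of half-edges shows that the graphs with these degree proportions have total weight at most $e^{n\Phi(p)+o(n)}$, where
\[
\Phi(p)=-\sum_jp_j\log(j!\,p_j)+\frac{\bar d}2(\log\bar d-1+\beta_1)+\beta_2(p_1+p_2+p_3).
\]
Put $\psi_4=\Phi(0,0,0,0,1)$. The empty graph and the count of $4$-regular graphs (\citet{BeC}) give $\psi\ge\max(0,\psi_4)\ge\psi_4/10$.

On $\{\bar d=2/5\}$, the function $\Phi-\psi_4/10$ does not depend on $\beta_1$. As $\beta_2\to-\infty$, its maximum tends to its value at $(0.9,0,0,0,0.1)$, which is
\[
-0.9\log0.9+0.1\log0.1<0 .
\]
Fix $\beta_2$ for which this maximum is negative, and suppose that $\psi(\cdot,\beta_2)$ is differentiable everywhere. By convexity its derivative is continuous. The bounds above show that the derivative tends to $0$ as $\beta_1\to-\infty$ and to $2$ as $\beta_1\to\infty$, so it equals $1/5$ at some $\beta_1$. At that point Chernoff's bound gives $E(G)/n\to1/5$ in probability. Hence $\psi\le\max_{\bar d=2/5}\Phi<\psi_4/10$, a contradiction. \qed

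\end{document}
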